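\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator*{\Av}{Av}

\title[The effective Rudolph--Johnson theorem]
{The optimal scale in the effective\\ Rudolph--Johnson theorem for large entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p,q\geq2$ be coprime integers, and let $\mu$ be a probability measure on the circle with entropy at least $\rho\log X$ at scale $1/X$. We prove that if $\rho>3/4$, then the average of the images of $\mu$ under the multipliers $p^aq^b\leq X$ dominates a fixed multiple of Lebesgue measure on all arcs of length at least $C(\log\log X)^2/\log X$. The exponent of $\log X$ is best possible. For smaller $\rho$ we obtain an explicit exponent, which we do not claim to be optimal. As an application we improve the rate in Furstenberg's density theorem: for every irrational $x$ that is not a Liouville number, the points $p^aq^bx$ with $p^aq^b\leq X$ are $(\log\log\log X)^{-1/2+\varepsilon}$-dense modulo one for all large $X$. The previous exponent was $1/8$. The proof rests on an approximate independence of $p$-adic and $q$-adic digits that is accurate enough to detect rare events.
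\end{abstract}

\maketitle

\section{Introduction}

Two multiplicatively independent integers $p,q\geq2$ act on the circle $\T=\mathbb R/\mathbb Z$ far more rigidly than either of them does alone. Put
\[\Sigma=\{p^aq^b\colon a,b\geq0\}\quad\text{and}\quad\Sigma(X)=\Sigma\cap[1,X].\]
Furstenberg \cite{F67} proved that $\Sigma x$ is dense in $\T$ for every irrational $x$. The counterpart for measures is due to Rudolph \cite{R90} for coprime $p,q$, and to Johnson \cite{J92} in general: Lebesgue measure is the only ergodic $\Sigma$-invariant probability measure of positive entropy.

Both theorems were made effective by Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV}. For $X\in\mathbb N$ let $\mathcal P_X$ be the partition of $\T$ into the arcs $[k/X,(k+1)/X)$, and for a Borel probability measure $\mu$ on $\T$ put
\[H_\mu(\mathcal P_X)=-\sum_{P\in\mathcal P_X}\mu(P)\log\mu(P).\]
The effective Rudolph--Johnson theorem \cite[Theorem~1.4]{BLMV} implies that if $H_\mu(\mathcal P_X)\geq\rho\log X$ and $X$ is large, then every arc of length $(\log X)^{-\kappa\rho}$ is charged by the image of $\mu$ under some element of $\Sigma(X)$. Here $\kappa>0$ is a small constant depending on $p,q$. From this they deduced that the gaps in $\Sigma(X)x$ are bounded by a negative power of $\log\log\log X$ whenever $x$ is irrational and not a Liouville number. For coprime $p,q$, Gayfulin and Moshchevitin \cite{GM} gave an elementary proof with the explicit exponent $1/8-\varepsilon$, which is to our knowledge the best to date. The method of \cite{BLMV} has since been adapted to other problems, see \cite{KL} for example.

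In the opposite direction, Moshchevitin \cite{M12} and Badziahin and Harrap \cite{BH} constructed sets of full Hausdorff dimension whose points $x$ leave a gap of length $(\log X)^{-1-o(1)}$, respectively $(\log X)^{-1-\varepsilon}$, in $\Sigma(X)x$. So the true exponent in the effective Rudolph--Johnson theorem lies between $\kappa\rho$ and $1$. In this paper we determine it for $\rho\geq3/4$ and coprime $p,q$, and we improve the rate in Furstenberg's theorem.

\subsection{Main results and their consequences}\label{state-sec}
Throughout, $p,q\geq2$ are fixed \emph{coprime} integers, and all constants may depend on them. The length of an arc $I$ is denoted by $|I|$, and the distance to the nearest integer by $\|\cdot\|$. A subset of $\T$ is \emph{$\delta$-dense} if it meets every closed arc of length $\delta$.

\subsubsection{First main result}
Define an increasing function $\theta$ on $(0,1)$ by
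\[\theta(\rho)=\begin{cases}\rho&\text{if }0<\rho\leq1/2,\\[1mm]
\dfrac1{4(1-\rho)}&\text{if }1/2\leq\rho<1.\end{cases}\]
Note that $\theta(3/4)=1$.

\begin{thm}[effective Rudolph--Johnson theorem]\label{thm-RJ}
Let $0<\rho<1$.
\begin{itemize}
\item[(a)] For every $0<\gamma<\theta(\rho)$ there exist $c,C>0$ such that the following holds for all sufficiently large $X\in\mathbb N$. If $H_\mu(\mathcal P_X)\geq\rho\log X$, then
\[\frac1{\#\Sigma(X)}\sum_{s\in\Sigma(X)}\mu\{x\in\T\colon sx\in I\}\geq c|I|\]
for every closed arc $I$ with
\[|I|\geq\max\left\{\frac1{(\log X)^{\gamma}},\ \frac{C(\log\log X)^2}{\log X}\right\}.\]
In particular, if $\rho>3/4$ then $|I|\geq C(\log\log X)^2/\log X$ suffices.
\item[(b)] There exists $c'>0$ such that for all sufficiently large $X\in\mathbb N$, there are a probability measure $\mu$ with $H_\mu(\mathcal P_X)\geq\rho\log X$ and a closed arc $I$ with
\[|I|=\frac{c'}{\log X\log\log X}\]
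such that $\mu\{x\in\T\colon sx\in I\}=0$ for every $s\in\Sigma(X)$.
\end{itemize}
\end{thm}

Part (a) is the new statement. Part (b) is a direct consequence of Moshchevitin's theorem. Together they show that the optimal exponent of $\log X$ equals $1$ for every $3/4\leq\rho<1$.

\subsubsection{Dilates of sets}
Take for $\mu$ the uniform measure on a finite set that has at most one point in each element of $\mathcal P_X$. Theorem~\ref{thm-RJ}(a) then gives the following sharpening of \cite[Corollary~1.6]{BLMV} for coprime $p,q$.

\begin{cor}\label{cor-set}
Let $0<\rho<1$ and $0<\gamma<\min\{1,\theta(\rho)\}$. If $X\in\mathbb N$ is sufficiently large and $Y\subset\T$ meets at least $X^\rho$ elements of $\mathcal P_X$, then $\Sigma(X)Y$ is $(\log X)^{-\gamma}$-dense.
\end{cor}

\subsubsection{Hausdorff dimension of slowly spreading orbits}
For $\gamma>0$ let $E(\gamma)$ be the set of $x\in\T$ for which $\Sigma(X)x$ fails to be $(\log X)^{-\gamma}$-dense for arbitrarily large $X$. By \cite{BH,M12} we have $\dim_{\rm H}E(\gamma)=1$ for all $\gamma>1$. The next theorem shows that the dimension jumps at $\gamma=1$, by at least $1/4$.

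\begin{thm}\label{thm-dim}
We have
\[\dim_{\rm H}E(\gamma)\leq\theta^{-1}(\gamma)=\begin{cases}\gamma&\text{if }0<\gamma\leq1/2,\\[1mm]
1-\dfrac1{4\gamma}&\text{if }1/2\leq\gamma<1.\end{cases}\]
In particular, for all $x$ outside a set of Hausdorff dimension at most $3/4$, the set $\Sigma(X)x$ is $(\log X)^{-1+o(1)}$-dense as $X\to\infty$.
\end{thm}

\subsubsection{Second main result}
We now turn to individual orbits, with no exceptional set.

\begin{thm}[effective Furstenberg theorem]\label{thm-F}
Let $0<\varepsilon<1/2$ and $0<\zeta<1$. For all sufficiently large $Q\in\mathbb N$, every integer $A$ coprime to $Q$ and every real $x$ with $|x-A/Q|\leq Q^{-2}$, the set $\Sigma(Q^{1+\zeta})x$ is
\[\frac1{(\log\log\log Q)^{1/2-\varepsilon}}\text{-dense}.\]
\end{thm}

For $x=A/Q$, this is \cite[Theorem~1]{GM} with $1/8$ replaced by $1/2$. The same improvement passes to irrational numbers, cf.\ \cite[Theorems~2 and 3]{GM}.

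\begin{cor}\label{cor-F}
Let $x$ be irrational and let $\varepsilon>0$. Then $\Sigma(X)x$ is $(\log\log\log X)^{-1/2+\varepsilon}$-dense for arbitrarily large $X$. If $x$ is not a Liouville number, then this holds for all sufficiently large $X$.
\end{cor}

\subsection{What remains open}
We settle the question of the optimal exponent only for $\rho\geq3/4$. We expect the exponent to be $1$ for every $\rho>0$, but we have not proved this. Theorem~\ref{thm-F} improves the exponent but does not remove any of the three logarithms, and it is presumably far from the truth. Finally, \cite[Theorem~1.4]{BLMV} does not need coprimality, and at the coarser scales to which it applies it gives a constant close to $\rho$ in place of our $c$. We do not recover these two features.

\subsection{Outline of the proofs}\label{outline}
Put $L=\log X$. We round a $\mu$-random point to a fraction $\xi/N$, where $N\in\Sigma$ is comparable to $X$. Multiplication by $N/(p^iq^j)$ sends this fraction to $\xi/(p^iq^j)$, which modulo one depends only on
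\[U_i=\xi\bmod p^i\quad\text{and}\quad V_j=\xi\bmod q^j.\]
We refer to the last $O(\log L)$ digits of the $p$-adic expansion of $U_i$, and likewise of the $q$-adic expansion of $V_j$, as \emph{windows}. The proof of Theorem~\ref{thm-RJ}(a) has three steps.

\begin{itemize}
\item {\bf Step~1:} (Section~\ref{step1}) selection of a rectangle of $\gg L^2$ pairs $(i,j)$ in which the $p$-adic and the $q$-adic digits together have enough entropy, even when each kind is conditioned on the other.
\item {\bf Step~2:} (Section~\ref{step2}) extraction of pieces of the laws of the two windows whose Fourier coefficients are small on average.
\item {\bf Step~3:} (Section~\ref{step3}) a lower bound for the probability of hitting an arc when the two windows are made conditionally independent, and comparison with the true probability.
\end{itemize}

Averaging Fourier coefficients of a $p$-adic conditional measure over the powers of $q$ goes back to Host \cite{H95}, and is the basis of \cite{BLMV,GM}. Those arguments use one window at a time. Our gain comes from the following three points.

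\begin{itemize}
\item[(I)] We use two windows at once. Given the earlier digits, the mutual information between them is $O((\log L)^2/L)$ on average. Hence they behave independently even on events whose probability is as small as $C(\log L)^2/L$. This is the source of the optimal scale. It is a quantitative relative of the product structure of conditional measures found by Einsiedler and Katok \cite{EK} and Lindenstrauss \cite{L06}. Finding small mutual information by telescoping is in the spirit of Tao's entropy decrement argument \cite{T16}.
\item[(II)] The conditional law of the $p$-adic window changes with $j$, and so does the frequency at which we test it. Since these laws form a martingale in $j$, Doob's inequality lets us average over $\gg L$ values of $j$ at the cost of a constant.
\item[(III)] For $\rho>1/2$ we take the window so long that the available powers of $q$ no longer cover a full period. We then control coincidences between frequencies by the divisor bound.
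\end{itemize}

Theorem~\ref{thm-F} follows by inserting Corollary~\ref{cor-set}, with $\rho$ close to $1/2$, into the Diophantine argument of \cite{BLMV}. We use that argument in the form given in \cite{GM}, and claim no novelty for it.

\subsection{Organization of the paper}
Section~2 collects the tools. Section~3 carries out the three steps above, for arcs that may depend on the multiplier. In Section~4 we deduce the results of Section~\ref{state-sec}, and in Section~5 we treat moving targets. Appendix~A contains the proof of a known consequence of Baker's theorem.

\section{Preliminaries}
Section~\ref{info-sec} concerns entropy and rare events. Section~\ref{anal-sec} recalls two classical inequalities. Section~\ref{cong-sec} counts solutions of a congruence, and Section~\ref{dioph-sec} states the two Diophantine facts that we need. We write $e(t)=e^{2\pi it}$.

\subsection{Mutual information and rare events}\label{info-sec}
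All random variables in this subsection take finitely many values. We write $H(\cdot\mid\cdot)$ for conditional Shannon entropy, and
\[{\rm I}(A;B\mid Z)=H(A,Z)+H(B,Z)-H(A,B,Z)-H(Z)\geq0\]
for conditional mutual information.

\begin{lem}\label{lem-info}
Let $P$ be the law of $(A,B,Z)$, and define
\[\widetilde P(a,b,z)=\PP(Z=z)\,\PP(A=a\mid Z=z)\,\PP(B=b\mid Z=z).\]
For every set $F$ of triples we have
\[P(F)\geq\tfrac12\widetilde P(F)-{\rm I}(A;B\mid Z).\]
\end{lem}
\begin{proof}
We have ${\rm I}(A;B\mid Z)=\sum P\log(P/\widetilde P)$, the sum being over the support of $P$. By Jensen's inequality,
\[-P(F)-{\rm I}(A;B\mid Z)=\sum P\log\frac{\exp(-1_F)\widetilde P}{P}
\leq\log\left(1-(1-e^{-1})\widetilde P(F)\right).\]
The right-hand side is at most $-\widetilde P(F)/2$.
\end{proof}

\subsection{Two classical inequalities}\label{anal-sec}
The first is Selberg's minorant.

\begin{lem}[{\cite[Chapter~1]{Mon}}]\label{lem-Selberg}
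For every closed arc $J\subset\T$ and every $M\in\mathbb N$ there is a real trigonometric polynomial $f(t)=\sum_{|k|\leq M}\hat f(k)e(kt)$ such that $f\leq1_J$ and $\hat f(0)=|J|-1/(M+1)$.
\end{lem}

Since $1_J-f$ has $L^1$-norm $1/(M+1)$, we also have $|\hat f(k)|\leq|J|+1/(M+1)$ for all $k$. The second is Doob's maximal inequality in $L^2$.

\begin{lem}[{\cite[Section~14.11]{W91}}]\label{lem-Doob}
Let $\mathcal F_1\subset\cdots\subset\mathcal F_n$ be $\sigma$-algebras, and let $Z$ be a bounded complex random variable. Then
\[\E\max_{1\leq j\leq n}\left|\E[Z\mid\mathcal F_j]\right|^2\leq4\E|Z|^2.\]
\end{lem}

\subsection{Powers of $q$ modulo powers of $p$}\label{cong-sec}
The next two lemmas remain valid when $p$ and $q$ are interchanged. The first one is well known.

\begin{lem}\label{lem-order}
There is a constant $C_0$ such that if $W$ divides a power of $p$, then the multiplicative order of $q$ modulo $W$ is at least $W/C_0$.
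\end{lem}
\begin{proof}
Let $n_0$ be the order of $q$ modulo $p^2$, and put $C_0=q^{n_0}-1$. For each prime $\ell$ dividing $p$ we have $\ell^2\mid C_0$, and hence the $\ell$-adic valuations satisfy
\[v_\ell(q^{n_0n}-1)=v_\ell(C_0)+v_\ell(n)\quad\text{for all }n\in\mathbb N.\]
If $W\mid q^n-1$ then $W\mid q^{n_0n}-1$, and so $W\mid C_0n$.
\end{proof}

\begin{lem}\label{lem-count}
Let $W$ be a power of $p$, let $M\in\mathbb N$, and let $\mathcal J$ be a set of $K$ consecutive integers. For $z\in\mathbb Z/W\mathbb Z$ put
\[R(z)=\#\{(k,j)\colon 0<|k|\leq M,\ j\in\mathcal J,\ kq^{-j}\equiv z\bmod W\}.\]
\begin{itemize}
\item[(a)] We have $R(z)\ll M+MK/W$.
\item[(b)] If $W>2M^2$, then $R(z)\ll_\eta K^{1/2}M^\eta+MK/W$ for every $\eta>0$.
\end{itemize}
\end{lem}
\begin{proof}
Put $g=\gcd(z,W)$, and let $\mathcal A$ be the set of $k$ that occur in a pair counted by $R(z)$. Every $k\in\mathcal A$ is a nonzero multiple of $g$, so $\#\mathcal A\leq2M/g$. If $(k,j)$ and $(k,j')$ are both counted, then $q^{j-j'}\equiv1$ modulo $W/g$. By Lemma~\ref{lem-order},
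\[R(z)\leq\#\mathcal A\left(1+\frac{C_0Kg}{W}\right)\leq\#\mathcal A+\frac{2C_0MK}{W}.\]
This proves (a).

Suppose $W>2M^2$. For $k,k'\in\mathcal A$ we have $kk'\equiv z^2q^{j+j'}$ modulo $W$ with $j,j'\in\mathcal J$. So $kk'$ lies in one of at most $2K$ residue classes. Since $|kk'|<W/2$, it takes at most $2K$ integer values. By the divisor bound, each value comes from $O_\eta(M^{2\eta})$ pairs $(k,k')$. Hence $(\#\mathcal A)^2\ll_\eta KM^{2\eta}$, which proves (b).
\end{proof}

\subsection{Two Diophantine facts}\label{dioph-sec}
Put $\psi(s)=\log(s+15)\log\log(s+15)$. The following theorem of Moshchevitin is used only for Theorem~\ref{thm-RJ}(b).

\begin{lem}[{\cite{M12}, see also \cite[Section~2]{GM}}]\label{lem-M}
The set of $x\in\T$ with $\inf_{s\in\Sigma}\psi(s)\|sx\|>0$ has Hausdorff dimension $1$.
\end{lem}

The next lemma is used only for Theorem~\ref{thm-F}. A proof is recalled in Appendix~\ref{app}.

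\begin{lem}[{cf.\ \cite[Section~4]{BLMV}, \cite[Section~3]{GM}}]\label{lem-Baker}
There exist $\kappa,C_1>0$ such that for all sufficiently small $d>0$, the set $\Sigma(2/d)d$ is $C_1(\log(1/d))^{-\kappa}$-dense in $\T$.
\end{lem}

\section{Three-step proof of the hitting estimate}
This section is devoted to the following statement. Section~\ref{setup} fixes the parameters, and Sections~\ref{step1}, \ref{step2} and \ref{step3} carry out the three steps.

\begin{pro}\label{pro-main}
Let $0<\rho<1$ and $0<\gamma<\theta(\rho)$. There exist $c,C>0$ such that the following holds for all sufficiently large $X\in\mathbb N$, with $L=\log X$. Let $H_\mu(\mathcal P_X)\geq\rho L$, let
\begin{equation}\label{delta}
\max\left\{L^{-\gamma},\ C(\log L)^2/L\right\}\leq\delta\leq1,
\end{equation}
and for each $s\in\Sigma(X)$ let $I_s$ be a closed arc of length $\delta$. Then
\[\sum_{s\in\Sigma(X)}\mu\{x\in\T\colon sx\in I_s\}\geq c\delta L^2.\]
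\end{pro}

\subsection{Parameters and digits}\label{setup}
We shall take $C\geq1$. Replacing $\gamma>1$ by $1$ then leaves \eqref{delta} unchanged, so we assume $\gamma\leq1$. If $\rho>1/2$ we may also assume $\gamma\geq1/2$, because $\theta(\rho)>1/2$ and increasing $\gamma$ weakens \eqref{delta}.

Since $\gamma<\theta(\rho)$, we can fix $r\in\mathbb N$ so large that $\eta=3/r$ satisfies $\eta<\rho/3$ and
\begin{equation}\label{eta}
\begin{cases}\gamma+3\eta<\rho&\text{if }\rho\leq1/2,\\
2\gamma(1-\rho)+6\eta<1/2&\text{if }\rho>1/2.\end{cases}
\end{equation}
In the rest of this section, implied constants and the rates in $o(1)$ depend only on $p,q,\rho,\gamma$, and $L$ is large in terms of these. Set
\begin{equation}\label{Lambda}
M=\lceil4L^\gamma\rceil,\qquad
\Lambda=\begin{cases}L&\text{if }\rho\leq1/2,\\3M^2&\text{if }\rho>1/2.\end{cases}
\end{equation}
In both cases $\Lambda\geq M\geq4/\delta$. Let $u,v$ be the least integers with $p^u\geq\Lambda$ and $q^v\geq\Lambda$. These are the lengths of the windows. We have $u,v\ll\log L$.

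Next set
\[m=r^2,\quad\lambda=\frac L{2m},\quad
K_1=\left\lfloor\frac\lambda{\log p}\right\rfloor,\quad
K_2=\left\lfloor\frac\lambda{\log q}\right\rfloor,\quad
N=p^{mK_1}q^{mK_2}.\]
Then $(pq)^{-m}X\leq N\leq X$. Let $x\in[0,1)$ be a random point with law $\mu$, and put $\xi=\lfloor Nx\rfloor$. Each element of $\mathcal P_N$ meets $O(1)$ elements of $\mathcal P_X$, and so
\begin{equation}\label{entropy}
H(\xi)=H_\mu(\mathcal P_N)\geq\rho L-O(1).
\end{equation}
For $0\leq i\leq mK_1$ and $0\leq j\leq mK_2$, let $U_i$ and $V_j$ be the least non-negative residues of $\xi$ modulo $p^i$ and $q^j$ respectively, and put $h(i,j)=H(U_i,V_j)$. By the Chinese remainder theorem, $h(mK_1,mK_2)=H(\xi)$.

If $i\leq i'$ and $j\leq j'$, then $U_i$ is a function of $U_{i'}$ and $V_j$ is a function of $V_{j'}$. Therefore
\begin{equation}\label{rect}
{\rm I}(U_{i'};V_{j'}\mid U_i,V_j)=h(i',j)+h(i,j')-h(i',j')-h(i,j).
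\end{equation}
We call this number the \emph{weight} of the rectangle $(i,i']\times(j,j']$. Weights are non-negative. By \eqref{rect}, the weight of a rectangle is the sum of the weights of its unit squares. Moreover,
\begin{equation}\label{budget}
\text{the weight of }(0,mK_1]\times(0,mK_2]\text{ is at most }\log N\leq L.
\end{equation}

\subsection{A rectangle with large conditional entropy (Step~1)}\label{step1}
The next lemma finds a large rectangle whose weight is too small to affect the entropy that it carries.

\begin{lem}\label{lem-rect}
There exist $0\leq i_0<i_1\leq mK_1$ and $0\leq j_0<j_1\leq mK_2$ with $i_1-i_0=K_1$ and $j_1-j_0=K_2$ such that
\[H(U_{i_1}\mid U_{i_0},V_{j_1})+H(V_{j_1}\mid U_{i_1},V_{j_0})\geq2(\rho-\eta)\lambda.\]
\end{lem}
\begin{proof}
Put $g(k,l)=h(kK_1,lK_2)$. For $0\leq k,l<m$, let $w(k,l)$ be the weight of $(kK_1,(k+1)K_1]\times(lK_2,(l+1)K_2]$. For this rectangle, the sum of the two conditional entropies in the statement equals
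\[\begin{split}\Delta(k,l)&=2g(k+1,l+1)-g(k,l+1)-g(k+1,l)\\
&=g(k+1,l+1)-g(k,l)-w(k,l).\end{split}\]
The diagonals $l=k+d$ with $d=0,\ldots,r-1$ are disjoint. By \eqref{budget}, one of them satisfies $\sum_{k=0}^{m-d-1}w(k,k+d)\leq L/r$. Along this diagonal,
\[\sum_{k=0}^{m-d-1}\Delta(k,k+d)\geq g(m-d,m)-g(0,d)-\frac Lr.\]
Since $K_1\log p\leq\lambda$ and $K_2\log q\leq\lambda$, we have $g(m-d,m)\geq H(\xi)-d\lambda$ and $g(0,d)\leq d\lambda$. Also $2d\lambda\leq L/r$. By \eqref{entropy} the sum is at least
\[(\rho-2/r)L-O(1)\geq(\rho-\eta)L>0.\]
It has at most $m$ terms, so one of them is at least $(\rho-\eta)L/m=2(\rho-\eta)\lambda$.
\end{proof}

We fix such a rectangle and set
\[\mathcal I=\{i_0+u,\ldots,i_1\},\qquad\mathcal J=\{j_0+v,\ldots,j_1\}.\]
Both sets have cardinality $\asymp L$. The symbol $\Av$ denotes the arithmetic mean over $i\in\mathcal I$, over $j\in\mathcal J$, or over both, as indicated.

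\subsection{Fourier coefficients of the two windows (Step~2)}\label{step2}
For $i\in\mathcal I$ and $j\in\mathcal J$ define the windows
\[D_i=\frac{U_i-U_{i-u}}{p^{i-u}}\in\{0,\ldots,p^u-1\},\qquad
D'_j=\frac{V_j-V_{j-v}}{q^{j-v}}\in\{0,\ldots,q^v-1\},\]
and the $\sigma$-algebras
\[\mathcal F_{ij}=\sigma(U_{i-u},V_{j-v}),\quad
\mathcal G_i=\sigma(U_{i-u},V_{j_1}),\quad
\mathcal G'_j=\sigma(U_{i_1},V_{j-v}).\]
The family $\mathcal F_{ij}$ increases in each index, and $\mathcal F_{ij}\subset\mathcal G_i\cap\mathcal G'_j$.

Put $\pi_i(d)=\PP(D_i=d\mid\mathcal G_i)$ and $\pi'_j(d)=\PP(D'_j=d\mid\mathcal G'_j)$. We first convert the entropy found in Step~1 into upper bounds for these probabilities.

\begin{lem}\label{lem-events}
There exist real numbers $\alpha,\beta$ with $\alpha+\beta=2\rho-5\eta$ such that the events
\[G_i=\{\pi_i(D_i)\leq\Lambda^{-\alpha}\},\qquad G'_j=\{\pi'_j(D'_j)\leq\Lambda^{-\beta}\}\]
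satisfy $\Av_{i,j}\PP(G_i\cap G'_j)\geq c_1$, where $c_1>0$ depends only on $p,q,\rho,\gamma$.
\end{lem}
\begin{proof}
Consider the non-negative random variables
\[\Phi_i=-\frac{\log\pi_i(D_i)}{\log\Lambda},\qquad
\Phi'_j=-\frac{\log\pi'_j(D'_j)}{\log\Lambda}.\]
Put $a_n=H(U_n\mid U_{n-1},V_{j_1})\in[0,\log p]$. By the chain rule,
\[\E\Phi_i\cdot\log\Lambda=\sum_{i-u<n\leq i}a_n
\quad\text{and}\quad H(U_{i_1}\mid U_{i_0},V_{j_1})=\sum_{i_0<n\leq i_1}a_n.\]
When the first identity is summed over $i\in\mathcal I$, all but at most $2u$ of the indices $n\in(i_0,i_1]$ occur exactly $u$ times. Since $\#\mathcal I\leq K_1\leq\lambda/\log p$ and $u\log p\geq\log\Lambda$, and since $u^2/K_1=o(1)$, we get
\[\Av_i\E\Phi_i\geq\frac{H(U_{i_1}\mid U_{i_0},V_{j_1})}{\lambda}-o(1).\]
The same argument applies to $\Phi'_j$. Now choose $(i,j)$ uniformly from $\mathcal I\times\mathcal J$, independently of $x$, and put $\Phi=\Phi_i+\Phi'_j$. Lemma~\ref{lem-rect} gives $\E\Phi\geq2\rho-3\eta$.

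Since $D_i$ takes at most $p^u$ values, we have $\PP(\pi_i(D_i)<p^{-u}e^{-t})\leq e^{-t}$ for all $t\geq0$. The analogous bound holds for $D'_j$. Hence $\E\Phi^2\ll1$. Put $t_0=2\rho-4\eta>0$. By the Cauchy--Schwarz inequality,
\[\eta\leq\E\Phi-t_0\leq\E[\Phi1_{\{\Phi\geq t_0\}}]
\leq\left(\E\Phi^2\cdot\PP(\Phi\geq t_0)\right)^{1/2},\]
and so $\PP(\Phi\geq t_0)\gg1$.

On the event $\{\Phi\geq t_0\}$, let $\alpha$ be the largest integer multiple of $\eta$ not exceeding $\min\{\Phi_i,t_0\}$. Then $\Phi_i\geq\alpha$ and $\Phi'_j\geq t_0-\eta-\alpha$. There are at most $1+2/\eta$ possible values of $\alpha$. We fix a most likely one and put $\beta=t_0-\eta-\alpha$.
\end{proof}

Define random sub-probability vectors by
\[\nu_{ij}(d)=\PP(\{D_i=d\}\cap G_i\mid\mathcal F_{ij}),\qquad
\nu'_{ij}(d)=\PP(\{D'_j=d\}\cap G'_j\mid\mathcal F_{ij}),\]
and denote their Fourier transforms by
\[\phi_{ij}(z)=\sum_d\nu_{ij}(d)e\left(\frac{zd}{p^u}\right),\qquad
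\phi'_{ij}(z)=\sum_d\nu'_{ij}(d)e\left(\frac{zd}{q^v}\right).\]
These are functions on $\mathbb Z/p^u\mathbb Z$ and $\mathbb Z/q^v\mathbb Z$ respectively. Negative powers in their arguments are taken in these rings.

\begin{lem}\label{lem-Fourier}
We have
\[\Av_{i,j}\sum_{0<|k|\leq M}\E\left|\phi_{ij}(kq^{-j})\,\phi'_{ij}(kp^{-i})\right|=o(1).\]
\end{lem}
\begin{proof}
Fix $i\in\mathcal I$, and put
\[\phi_i^*(z)=\E\left[e(zD_i/p^u)1_{G_i}\mid\mathcal G_i\right]
=\sum_{d\colon\pi_i(d)\leq\Lambda^{-\alpha}}\pi_i(d)e(zd/p^u).\]
By Parseval's identity,
\[\sum_{z\bmod p^u}|\phi_i^*(z)|^2
=p^u\sum_{d\colon\pi_i(d)\leq\Lambda^{-\alpha}}\pi_i(d)^2
\leq p^u\Lambda^{-\alpha}\leq p\Lambda^{1-\alpha}.\]
Since $\mathcal F_{ij}\subset\mathcal G_i$, we have $\phi_{ij}(z)=\E[\phi_i^*(z)\mid\mathcal F_{ij}]$. Applying Lemma~\ref{lem-Doob} for each $z$ gives
\begin{equation}\label{maximal}
\sum_{z\bmod p^u}\E\max_{j\in\mathcal J}|\phi_{ij}(z)|^2\leq4p\Lambda^{1-\alpha}.
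\end{equation}

Let $R$ be the largest of the numbers $R(z)$ in Lemma~\ref{lem-count}, taken both for $(W,\mathcal J)=(p^u,\mathcal J)$ and, with $p$ and $q$ interchanged, for $(q^v,\mathcal I)$. Each residue $z$ is of the form $kq^{-j}$ for at most $R$ pairs $(k,j)$. So \eqref{maximal} yields
\[\Av_{i,j}\sum_{0<|k|\leq M}\E|\phi_{ij}(kq^{-j})|^2\ll\frac RL\Lambda^{1-\alpha}.\]
In the same way, with $j$ fixed and $i$ varying,
\[\Av_{i,j}\sum_{0<|k|\leq M}\E|\phi'_{ij}(kp^{-i})|^2\ll\frac RL\Lambda^{1-\beta}.\]
By the Cauchy--Schwarz inequality and $\alpha+\beta=2\rho-5\eta$, the quantity in the lemma is
\begin{equation}\label{error}
\ll\frac RL\Lambda^{1-\rho+5\eta/2}.
\end{equation}

If $\rho\leq1/2$, then $\Lambda=L$, and Lemma~\ref{lem-count}(a) gives $R\ll M\ll L^\gamma$. So \eqref{error} is $\ll L^{\gamma-\rho+5\eta/2}$.

If $\rho>1/2$, then $\Lambda=3M^2$ and $L^{1/2}\leq M\ll L^\gamma\leq L$. Lemma~\ref{lem-count}(b) gives
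\[R\ll L^{1/2}M^\eta+L/M\ll L^{1/2+\eta}.\]
So \eqref{error} is $\ll L^{-1/2+2\gamma(1-\rho)+6\eta}$. In both cases the exponent is negative by \eqref{eta}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro-main} (Step~3)}\label{step3}
For $(i,j)\in\mathcal I\times\mathcal J$ put $s_{ij}=N/(p^iq^j)$. These are distinct elements of $\Sigma(X)$. Let $J_{ij}$ be the closed arc of length $\delta/2$ with the same centre as $I_{s_{ij}}$. We have
\[0\leq s_{ij}x-\frac\xi{p^iq^j}<\frac1{p^iq^j}\leq\frac1\Lambda\leq\frac\delta4,\]
and therefore
\begin{equation}\label{round}
\mu\{x\colon s_{ij}x\in I_{s_{ij}}\}\geq P_{ij}:=\PP\left(\frac\xi{p^iq^j}\in J_{ij}\right).
\end{equation}

Let $\bar q$ be an inverse of $q^j$ modulo $p^i$, and let $\bar p$ be an inverse of $p^i$ modulo $q^j$. By the Chinese remainder theorem,
\begin{equation}\label{CRT}
\frac\xi{p^iq^j}\equiv\frac{\bar qU_i}{p^i}+\frac{\bar pV_j}{q^j}
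=\omega_{ij}+\frac{\bar qD_i}{p^u}+\frac{\bar pD'_j}{q^v}\pmod1,
\end{equation}
where $\omega_{ij}=\bar qU_{i-u}/p^i+\bar pV_{j-v}/q^j$ is $\mathcal F_{ij}$-measurable. Let $\widetilde P_{ij}$ be the probability that the right-hand side of \eqref{CRT} lies in $J_{ij}$ when $D_i$ and $D'_j$ are drawn independently from their conditional laws given $\mathcal F_{ij}$. Lemma~\ref{lem-info} gives
\[P_{ij}\geq\tfrac12\widetilde P_{ij}-{\rm I}(D_i;D'_j\mid U_{i-u},V_{j-v}).\]
The last term is the weight of $(i-u,i]\times(j-v,j]$. Each unit square lies in at most $uv$ of these rectangles. By \eqref{budget} we obtain
\begin{equation}\label{compare}
\sum_{i,j}P_{ij}\geq\frac12\sum_{i,j}\widetilde P_{ij}-uvL.
\end{equation}

It remains to estimate $\widetilde P_{ij}$ from below. Let $f$ be the minorant of $1_{J_{ij}}$ of degree $M$ from Lemma~\ref{lem-Selberg}. Since $M\geq4/\delta$, we have $\hat f(0)\geq\delta/4$ and $|\hat f(k)|\leq\delta$ for all $k$. The conditional laws of $D_i$ and $D'_j$ dominate the non-negative vectors $\nu_{ij}$ and $\nu'_{ij}$. We first pass to these vectors, and then replace $1_{J_{ij}}$ by $f$. This gives
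\[\begin{split}
\widetilde P_{ij}&\geq\E\sum_{d,d'}\nu_{ij}(d)\nu'_{ij}(d')
f\left(\omega_{ij}+\frac{\bar qd}{p^u}+\frac{\bar pd'}{q^v}\right)\\
&=\E\sum_{|k|\leq M}\hat f(k)e(k\omega_{ij})\phi_{ij}(kq^{-j})\phi'_{ij}(kp^{-i})\\
&\geq\frac\delta4\E\left[\phi_{ij}(0)\phi'_{ij}(0)\right]
-\delta\sum_{0<|k|\leq M}\E\left|\phi_{ij}(kq^{-j})\phi'_{ij}(kp^{-i})\right|.
\end{split}\]
Both $\phi_{ij}(0)=\PP(G_i\mid\mathcal F_{ij})$ and $\phi'_{ij}(0)=\PP(G'_j\mid\mathcal F_{ij})$ are at least $\PP(G_i\cap G'_j\mid\mathcal F_{ij})$. By Jensen's inequality and Lemma~\ref{lem-events},
\[\Av_{i,j}\E\left[\phi_{ij}(0)\phi'_{ij}(0)\right]
\geq\left(\Av_{i,j}\PP(G_i\cap G'_j)\right)^2\geq c_1^2.\]
Together with Lemma~\ref{lem-Fourier}, this shows that $\Av_{i,j}\widetilde P_{ij}\geq c_1^2\delta/8$ for large $L$.

Recall that $\#\mathcal I\cdot\#\mathcal J\gg L^2$ and $uv\ll(\log L)^2$. By \eqref{round} and \eqref{compare}, there exist $c_2,C_2>0$ depending only on $p,q,\rho,\gamma$ such that
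\[\sum_{s\in\Sigma(X)}\mu\{x\colon sx\in I_s\}\geq c_2\delta L^2-C_2L(\log L)^2.\]
With $C=\max\{1,2C_2/c_2\}$ in \eqref{delta}, the right-hand side is at least $c_2\delta L^2/2$. This proves Proposition~\ref{pro-main}.\qed

\section{Proofs of the main results}
We prove Theorem~\ref{thm-RJ} in Section~\ref{pf-RJ}, Theorem~\ref{thm-dim} in Section~\ref{pf-dim}, and Theorem~\ref{thm-F} with its corollary in Sections~\ref{pf-F} and \ref{pf-corF}.

\subsection{Proof of Theorem~\ref{thm-RJ}}\label{pf-RJ}
Since $\#\Sigma(X)\asymp(\log X)^2$, part (a) is Proposition~\ref{pro-main} with $I_s=I$ for all $s$. If $\rho>3/4$ then $\theta(\rho)>1$, and we may take $\gamma=1$.

We turn to (b). By Lemma~\ref{lem-M} and the countable stability of Hausdorff dimension, there is $b>0$ such that the set
\[B=\{x\in\T\colon\psi(s)\|sx\|\geq b\ \text{ for all }s\in\Sigma\}\]
has Hausdorff dimension greater than $\rho$. Its lower box dimension is then greater than $\rho$ too. So for all large $X$ it meets at least $X^\rho$ elements of $\mathcal P_X$. Choose one point of $B$ in each of them, and let $\mu$ be the uniform measure on these points. Then $H_\mu(\mathcal P_X)\geq\rho\log X$, and $\Sigma(X)B$ misses the closed arc of length $b/\psi(X)$ centred at $0$. This proves (b) with $c'=b/2$.\qed

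\subsection{Proof of Theorem~\ref{thm-dim}}\label{pf-dim}
Let $0<\gamma<1$ and $\theta^{-1}(\gamma)<\rho<1$. Choose $\gamma'$ with $\gamma<\gamma'<\min\{1,\theta(\rho)\}$. For large $n$, divide $\T$ into $\lfloor(n\log2)^{\gamma'}\rfloor$ closed arcs of equal length. Let $E_n$ be the set of $x$ such that $\Sigma(2^n)x$ misses one of these arcs.

By Corollary~\ref{cor-set}, the set of $x$ for which $\Sigma(2^n)x$ misses a given one of these arcs meets fewer than $2^{\rho n}$ elements of $\mathcal P_{2^n}$. Hence $E_n$ is covered by at most $n2^{\rho n}$ arcs of length $2^{-n}$.

If $2^n\leq X<2^{n+1}$ and $n$ is large, then every arc of length $(\log X)^{-\gamma}$ contains one of the arcs of the division, because $\gamma<\gamma'$. Therefore every point of $E(\gamma)$ belongs to infinitely many $E_n$. Since $\sum_nn2^{\rho n}2^{-tn}<\infty$ for all $t>\rho$, we obtain $\dim_{\rm H}E(\gamma)\leq\rho$. Now let $\rho$ decrease to $\theta^{-1}(\gamma)$. For the last assertion, take the union of the sets $E(1-1/k)$ over $k\geq2$.\qed

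\subsection{Proof of Theorem~\ref{thm-F}}\label{pf-F}
We follow \cite{BLMV,GM} to find a subset of the orbit to which Corollary~\ref{cor-set} applies. Put $y=A/Q$. The elements of $\Sigma(Q^{\zeta/3})$ are distinct modulo $Q$, and $A$ is coprime to $Q$. So $\Sigma(Q^{\zeta/3})y$ consists of $\gg_\zeta(\log Q)^2$ distinct multiples of $1/Q$ in $\T$. By the pigeonhole principle, there exist $s',s''\in\Sigma(Q^{\zeta/3})$ and a real $d$ such that
\[s'y-s''y\equiv d\pmod1\quad\text{and}\quad\frac1Q\leq d\ll_\zeta\frac1{(\log Q)^2}.\]
In particular $\log(1/d)\geq\log\log Q$ for large $Q$. With $\kappa$ as in Lemma~\ref{lem-Baker}, set
\[Y=\Sigma(2Q^{1+\zeta/3})y\quad\text{and}\quad Z=\lfloor(\log\log Q)^\kappa\rfloor.\]
The difference set $Y-Y$ contains $\Sigma(2/d)d$, and hence is $(C_1/Z)$-dense.

Suppose $Y$ meets exactly $n$ elements of $\mathcal P_Z$. Then $Y-Y$ is covered by $n^2$ closed arcs of length $2/Z$. The complement of these arcs has at most $n^2$ components, each of length at most $C_1/Z$. Thus $n^2(2+C_1)\geq Z$, and so $n\geq Z^{(1-\varepsilon)/2}$ for large $Q$.

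Apply Corollary~\ref{cor-set} with $X=Z$, $\rho=(1-\varepsilon)/2$ and $\gamma=1/2-3\varepsilon/4$. It shows that $\Sigma(Z)Y$ is $(\log Z)^{-\gamma}$-dense. For large $Q$ this set is contained in $\Sigma(Q^{1+\zeta})y$. Moreover, $|sx-sy|\leq Q^{\zeta-1}$ for every $s\leq Q^{1+\zeta}$. Hence $\Sigma(Q^{1+\zeta})x$ is $\delta$-dense with
\[\delta=(\log Z)^{-1/2+3\varepsilon/4}+2Q^{\zeta-1}.\]
Since $\log Z\asymp\log\log\log Q$, we have $\delta\leq(\log\log\log Q)^{-1/2+\varepsilon}$ for large $Q$.\qed

\subsection{Proof of Corollary~\ref{cor-F}}\label{pf-corF}
We may assume $\varepsilon<1/2$. We use Theorem~\ref{thm-F} with $\zeta=1/2$ and with $\varepsilon/2$ in place of $\varepsilon$. For the first assertion, let $A/Q$ run through the continued fraction convergents of $x$ and put $X=Q^2$.

Suppose $x$ is not a Liouville number. Then there is $w\geq1$ such that $\|Qx\|\gg_xQ^{-w}$ for all $Q\in\mathbb N$. For large $X$, Dirichlet's theorem gives a reduced fraction $A/Q$ with $Q\leq X^{1/2}$ and $|Qx-A|\leq X^{-1/2}$. It follows that $|x-A/Q|\leq Q^{-2}$ and $Q\gg_xX^{1/(2w)}$. Hence $Q^{3/2}\leq X$ and $\log\log\log Q\sim\log\log\log X$, and Theorem~\ref{thm-F} gives the second assertion.\qed

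\section{A generalization to moving targets}
The arcs in Proposition~\ref{pro-main} may vary arbitrarily with the multiplier. This yields a bound on the packing dimension $\dim_{\rm P}$ of the points that avoid a moving target.

\begin{thm}\label{thm-moving}
Let $0<\gamma<1$, and let $(y_s)_{s\in\Sigma}$ be any family of points of $\T$. Then
\[\dim_{\rm P}\left\{x\in\T\colon\liminf_{s\in\Sigma,\ s\to\infty}(\log s)^\gamma\|sx-y_s\|>0\right\}\leq\theta^{-1}(\gamma)<\frac34.\]
\end{thm}
\begin{proof}
The set in question is the union over $n\geq2$ of the sets
\[B_n=\{x\in\T\colon(\log s)^\gamma\|sx-y_s\|\geq1/n\ \text{ for all }s\in\Sigma\text{ with }s\geq n\}.\]
Fix $n$, and choose $\rho$ and $\gamma'$ as in Section~\ref{pf-dim}. Let $X$ be large, and let $I_s$ be the closed arc of length $(\log X)^{-\gamma'}$ centred at $y_s$. If $x\in B_n$, $s\in\Sigma(X)$ and $sx\in I_s$, then $s<n$.

Suppose $B_n$ met at least $X^\rho$ elements of $\mathcal P_X$. Then it would carry a probability measure $\mu$ with $H_\mu(\mathcal P_X)\geq\rho\log X$, and Proposition~\ref{pro-main} would give $n\geq c(\log X)^{2-\gamma'}$. This is false for large $X$. So the upper box dimension of $B_n$ is at most $\rho$. The theorem follows from the countable stability of packing dimension, on letting $\rho$ decrease to $\theta^{-1}(\gamma)$.
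\end{proof}

\appendix
\section{Dilates of a small number}\label{app}
We recall the standard proof of Lemma~\ref{lem-Baker}. Put $\vartheta=\log q/\log p$. By the theorem of Baker and Feldman on linear forms in logarithms (see \cite[Theorem~3.1]{Ba}), there exist $c_0>0$ and $w\geq1$ such that
\begin{equation}\label{Baker}
\|b\vartheta\|\geq c_0b^{-w}\quad\text{for all }b\in\mathbb N.
\end{equation}

\subsection{Proof of Lemma~\ref{lem-Baker}}
Put
\[\kappa=\frac1{w+1}\quad\text{and}\quad
B=\left\lfloor\left(\frac{c_0\log(1/d)}{4\log q}\right)^{\kappa}\right\rfloor.\]
By Dirichlet's theorem and \eqref{Baker}, there is $1\leq b_0\leq B$ with $c_0B^{-w}\leq\|b_0\vartheta\|\leq1/B$. Hence every point of $\T$ is within $1/B$ of $lb_0\vartheta$ for some integer $0\leq l\leq B^w/c_0$. By the choice of $B$, for every real $t$ there are integers $a$ and $b\geq0$ such that
\[|a+b\vartheta-t|\leq\frac1B\quad\text{and}\quad b\log q\leq\frac14\log\frac1d.\]

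Let $z\in[\sqrt d,1]$ and take $t=\log(z/d)/\log p$. Then $t\log p\geq\frac12\log(1/d)$, which forces $a\geq0$ when $d$ is small. So $s=p^aq^b$ belongs to $\Sigma$, and
\[p^{-1/B}z\leq sd\leq p^{1/B}z.\]
For small $d$ this implies $s\leq2/d$ and $|sd-z|\ll1/B$. Since $\sqrt d\ll1/B\ll(\log(1/d))^{-\kappa}$, the lemma follows.\qed

\begin{thebibliography}{99}

\bibitem{BH} D. Badziahin and S. Harrap, \emph{Cantor-winning sets and their applications}, Adv. Math. {\bf318} (2017), 627--677.

\bibitem{Ba} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{BLMV} J. Bourgain, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems {\bf29} (2009), 1705--1722.

\bibitem{EK} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. {\bf56} (2003), 1184--1221.

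\bibitem{F67} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory {\bf1} (1967), 1--49.

\bibitem{GM} D. Gayfulin and N. Moshchevitin, \emph{On Furstenberg's Diophantine result}, arXiv:2301.08212.

\bibitem{H95} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. {\bf91} (1995), 419--428.

\bibitem{J92} A. S. A. Johnson, \emph{Measures on the circle invariant under multiplication by a nonlacunary subsemigroup of the integers}, Israel J. Math. {\bf77} (1992), 211--240.

\bibitem{KL} N. Kravitz and J. Leng, \emph{Quantitative pyjama}, arXiv:2510.17744.

\bibitem{L06} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. (2) {\bf163} (2006), 165--219.

\bibitem{Mon} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series in Mathematics {\bf84}, American Mathematical Society, 1994.

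\bibitem{M12} N. G. Moshchevitin, \emph{Density modulo $1$ of lacunary and sublacunary sequences: application of Peres--Schlag's construction}, J. Math. Sci. {\bf180} (2012), 610--625.

\bibitem{R90} D. J. Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy}, Ergodic Theory Dynam. Systems {\bf10} (1990), 395--406.

\bibitem{T16} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi {\bf4} (2016), e8.

\bibitem{W91} D. Williams, \emph{Probability with martingales}, Cambridge University Press, 1991.

\end{thebibliography}
\end{document}
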